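# $\ell_p$ Low-Rank Approximation from Two Convex Programs and One SVD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chierichetti, Gollapudi, Kumar, Lattanzi, Panigrahy and Woodruff gave approximation algorithms for the best rank-$k$ fit to a matrix in the entrywise $\ell_p$ norm, for all $1\le p\le\infty$. Their efficient algorithms first sample too many columns and then reduce the rank. We give a short proof that needs neither stage. Two convex programs and one truncated SVD yield a matrix of rank at most $k$ whose error is at most $5k$ times the optimum, in deterministic polynomial time for every $k$ and $p$. The analysis uses Hölder's inequality, one first-order optimality condition, and the Eckart–Young theorem. We also prove their two column selection guarantees.

## 1 Introduction

Given $A\in\mathbb R^{n\times m}$ and an integer $k$, we want a matrix of rank at most $k$ that is close to $A$ in the entrywise $\ell_p$ norm. The choice $p=1$ limits the influence of outliers, and $p=\infty$ controls every entry. For $p=2$ the singular value decomposition (SVD) is optimal. For other $p$ it can lose a factor polynomial in the dimensions.

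The main result of Chierichetti et al. [4] is that the problem can be approximated for every $p$. It consists of four guarantees, all relative to the optimal rank-$k$ error.

- **(a)** Some $k$ columns of $A$ give a $(k+1)$-approximation, and they can be found in time $m^k\,\mathrm{poly}(nm)$ [4, Theorems 3 and 4].
- **(b)** In time $\mathrm{poly}(nm)$, with probability at least $9/10$, one can find $O(k\log m)$ columns that give an $O(k)$-approximation [4, Theorem 7].
- **(c)** An $O(k^4\log k)$-approximation of rank $k$ can be found in time $O(k\log m)^k\,\mathrm{poly}(nm)$ [4, Theorem 11].
- **(d)** For constant $p$, a $(k\log m)^{O(p)}$-approximation of rank $k$ can be found in time $\mathrm{poly}(nm)$ [4, Theorem 14].

The proofs form a chain that ends in (c) and (d). Part (b) is derived from (a) by adaptive sampling with a guess of the optimum. The sampled columns are then replaced by a well-conditioned basis, built from a Löwner–John ellipsoid. Part (c) takes two more applications of (a). Part (d) adds two rounds of $\ell_p$ leverage score sampling and a rank-constrained least squares problem.

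### 1.1 Our Contributions

We replace this chain by a direct argument. In Section 3 we obtain a $(2k+2\sqrt k+1)$-approximation of rank at most $k$ in deterministic polynomial time, for all $k$ and all $p\in[1,\infty]$. This implies both (c) and (d), with a better factor. The proof involves no column selection, sampling, enumeration or guess of the optimum, and no well-conditioned basis is ever computed.

The idea is to look for a projection onto the optimal column space. One such projection has the form $\sqrt k\,BC$, where $C:\ell_p\to\ell_2$ and $B:\ell_2\to\ell_p$ are contractions of an explicit kind. If we keep this form and drop the rank condition, the candidates form a convex set, so we can find the best one. It may have full rank. However, it factors through $\ell_2$, and once we have done the same for the row space, the SVD brings the rank down to $k$.

Parts (a) and (b) are thus no longer needed for (c) and (d). They say something more, since they select actual columns, so we prove them too. Section 4 proves (a) by the determinant argument of [4], which was already short; we only condense it. Section 5 proves (b) without determinants and without a guess of the optimum. Sections 3, 4 and 5 are independent of one another.

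### 1.2 Related Work

Dan et al. [5] sharpened the factors in (a)–(c) by Riesz–Thorin interpolation, keeping the same chain. They record the factor in (c) as $O(k^4\log m)$; our theorem implies either form. Song, Woodruff and Zhong [15] used sketching to get a $\mathrm{poly}(k)\log m$ factor for $p<2$. In that range Mahankali and Woodruff [12] improved column selection, and from their bi-criteria algorithm they derived a polynomial-time $\mathrm{poly}(k)$-approximation of rank $k$ in $\ell_1$. Much smaller factors are possible in time exponential in $\mathrm{poly}(k)$ [1, 2].

For $p=\infty$ a factor $O(k)$ is already known. Osinsky and Zamarashkin [13] obtain $4k$ from a submatrix of maximal projective volume. Ullrich [17] shows that a local maximum, computable in polynomial time, suffices, and relates the error to singular values of diagonally rescaled matrices. We know of no earlier polynomial-time $O(k)$-approximation of rank $k$ that covers every $p$.

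Our ingredients have clear precedents. Lemma 3 is Lewis's change of density [11], which we reprove. It gives the projection of norm at most $\sqrt k$ promised by the Kadec–Snobar theorem [10], factored through a diagonal map in the manner of Pietsch [14]. Lewis weights of the unknown optimal factor are used in [12, 15, 18], and two-sided reductions to a Frobenius norm problem appear in [4, 15]. Convex relaxations of orthogonal projections are used for Euclidean subspace approximation [6], and convex programs that express a matrix through its own columns appear in [3, 8]. The new step here is to optimize over factorizations of Lewis's shape and to round the result with one SVD.

## 2 Background

We follow the notation of [4]. For a matrix $M$, we write $|M|_p$ for its entrywise $\ell_p$ norm, $M_i$ for its $i$th column, and $M_S$ for the columns indexed by $S$. The $\ell_p$ distance from a vector $v$ to the column span of $M$ is $d_p(v,M)$. We write $|M|_{p,2}$ for the $\ell_p$ norm of the vector of Euclidean lengths of the *rows* of $M$.

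Fix $p\in[1,\infty]$, and define $q$ and $r$ by
$$\frac1p+\frac1q=1,\qquad \frac1r=\Big|\frac12-\frac1p\Big|.$$
Then $r\ge2$, and exchanging $p$ with $q$ does not change $r$.

Let $1\le k\le\min(n,m)$. Write $A=A^\star+\Delta$, where $A^\star$ has rank at most $k$ and $\delta=|\Delta|_p$ is as small as possible. Put $\delta_i=|\Delta_i|_p$, so that $\delta$ is the $\ell_p$ norm of $(\delta_1,\dots,\delta_m)$. A matrix $\hat A$ is an *$\alpha$-approximation* if $|A-\hat A|_p\le\alpha\delta$. The problem $k\text{-}\mathsf{LRA}_p$ requires $\hat A$ to have rank at most $k$. The problem $k\text{-}\mathsf{CSS}_p$ requires $\hat A=A_SV$ with $|S|\le k$.

Let $[M]_k$ be the SVD of $M$ truncated to rank $k$. The Eckart–Young theorem [7] states that $|M-[M]_k|_2\le|M-N|_2$ for every $N$ of rank at most $k$.

As in [4], we treat the SVD and explicit convex programs, such as $\ell_p$ regression, as solvable exactly in polynomial time. A remark after Theorem 5 deals with finite precision.

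## 3 A deterministic $\mathrm{poly}(nm)$-time algorithm for $k\text{-}\mathsf{LRA}_p$

We first describe a family of matrices that factor through $\ell_2$. We then show that every $k$-dimensional subspace is fixed by one of them, and that we can optimize over the family.

### 3.1 Factoring through $\ell_2$

**Definition 1 (Admissible pair).** Let $B$ and $C$ be square matrices of the same size. For $p\ge2$, the pair $(B,C)$ is *$p$-admissible* if
$$|B|_{p,2}\le1,\qquad C\text{ is diagonal},\qquad |C|_r\le1.$$
For $p<2$, it is $p$-admissible if $(C^T,B^T)$ is $q$-admissible.

**Lemma 2.** *Let $(B,C)$ and $(B',C')$ be $p$-admissible pairs of sizes $n$ and $m$. For every $M\in\mathbb R^{n\times m}$,*
$$\text{(i) } |CMC'^T|_2\le|M|_p,\qquad \text{(ii) } |BMB'^T|_p\le|M|_2,\qquad \text{(iii) } |BCM|_p\le|M|_p.$$

*Proof.* **Case $p\ge2$.** The map in (i) multiplies $M$ entrywise by the array $(C_{ii}C'_{jj})$, whose $\ell_r$ norm is at most $1$. Apply Hölder's inequality with $1/2=1/r+1/p$.

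For (ii), let $b_i$ and $b'_j$ be the rows of $B$ and $B'$. Entry $(i,j)$ of $BMB'^T$ has absolute value at most $|b_i|_2\,|b'_j|_2\,|M|_2$. Take the $\ell_p$ norm over $(i,j)$.

The same two estimates for a vector $x$ give $|BCx|_p\le|Cx|_2\le|x|_p$. Applying this to each column of $M$ proves (iii).

**Case $p<2$.** The maps in (i), (ii), (iii) are the adjoints of the maps in (ii), (i), (iii), respectively, for the $q$-admissible pairs $(C^T,B^T)$ and $(C'^T,B'^T)$. The adjoint of a contraction is a contraction for the dual norms. ∎

### 3.2 The existence of a good pair

The next lemma is used only in the analysis.

**Lemma 3 (after Lewis [11]).** *For every $k$-dimensional subspace $L\subseteq\mathbb R^n$ there is a $p$-admissible pair $(B,C)$ such that $\sqrt k\,BCx=x$ for all $x\in L$.*

*Proof.* **Case $p<\infty$.** Let the columns of $U_0\in\mathbb R^{n\times k}$ be a basis of $L$. Choose $T_0\in\mathbb R^{k\times k}$ to maximize $|\det T|$ on the compact set $\{T:|U_0T|_{p,2}=1\}$, and put $U=U_0T_0$. Write the $i$th row of $U$ as $w_i^{1/p}z_i^T$, with $w_i\ge0$ and $|z_i|_2=1$. In matrix form,
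$$U=W^{1/p}Z,\qquad W=\mathrm{diag}(w_i),\qquad \sum_iw_i=1.$$
With the convention $W^0=I$, we have $|W^{1/s}|_s=1$ for all $s\in[1,\infty]$.

The function
$$\log|\det T|-k\log|UT|_{p,2}=\log|\det T|-\frac kp\log\sum_iw_i\,|T^Tz_i|_2^p$$
is unchanged by scaling $T$, so it has a maximum at $T=I$. It is smooth there, and setting its gradient to zero gives
$$I=k\sum_iw_iz_iz_i^T=k\,Z^TWZ.$$
This identity has two consequences. First, $P=k\,W^{1/p}ZZ^TW^{1/q}$ satisfies $PU=U$, so $P$ fixes every vector of $L$. Second, $Q=\sqrt k\,W^{1/2}Z$ has orthonormal columns, so the rows of $ZQ^T$ are unit vectors. Hence the pair
$$(B,C)=\begin{cases}\big(W^{1/p}ZQ^T,\ W^{1/r}\big)&\text{if }p\ge2,\\[2pt] \big(W^{1/r},\ QZ^TW^{1/q}\big)&\text{if }p<2\end{cases}$$
is $p$-admissible. Finally $\sqrt k\,BC=P$, because $1/2+1/r$ equals $1/q$ in the first case and $1/p$ in the second.

**Case $p=\infty$.** The pairs just found for $p=2,3,4,\dots$ have entries in $[-1,1]$. Take the limit of a convergent subsequence. The identity on $L$ and the conditions of Definition 1 pass to the limit. ∎

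### 3.3 Finding a pair and truncating it

**Lemma 4.** *Given $A$ and $k$, a $p$-admissible pair minimizing $|A-\sqrt k\,BCA|_p$ can be found by a convex program with $O(n^2)$ variables and constraints.*

*Proof.* Let $p\ge2$. A matrix $G$ equals $BC$ for some $p$-admissible pair if and only if there are $y_{ij},t_j\ge0$ with
$$G_{ij}^2\le y_{ij}t_j\ \text{ for all }i,j,\qquad \Big|\Big(\sum_jy_{ij}\Big)_{i}\Big|_{p/2}\le1,\qquad |t|_{r/2}\le1.\tag{1}$$
In one direction take $y_{ij}=B_{ij}^2$ and $t_j=C_{jj}^2$. In the other take $C_{jj}=\sqrt{t_j}$ and $B_{ij}=G_{ij}/\sqrt{t_j}$, with $0/0=0$.

The first constraints in (1) define rotated second-order cones. The other two are convex because $p/2\ge1$ and $r/2\ge1$. The objective $|A-\sqrt k\,GA|_p$ is convex in $G$. For $p<2$, impose (1) on $G^T$, with $q$ in place of $p$. ∎

> **Algorithm 1.** A $5k$-approximation to $k\text{-}\mathsf{LRA}_p$.
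>
> **Require:** $A\in\mathbb R^{n\times m}$ and $k$. **Ensure:** $\hat A$ of rank at most $k$.
>
> 1. Find a $p$-admissible pair $(B,C)$ minimizing $|A-\sqrt k\,BCA|_p$.
> 2. Find a $p$-admissible pair $(B',C')$ minimizing $|A^T-\sqrt k\,B'C'A^T|_p$.
> 3. Put $M=CAC'^T$ and return $\hat A=k\,B\,[M]_k\,B'^T$.

**Theorem 5.** *For every $p\in[1,\infty]$, Algorithm 1 runs in time $\mathrm{poly}(nm)$ and returns a matrix $\hat A$ of rank at most $k$ with*
$$|A-\hat A|_p\le(2k+2\sqrt k+1)\,\delta\le5k\,\delta.$$

*Proof.* The running time follows from Lemma 4, and the rank bound from Step 3. Put $X=\sqrt k\,BC$ and $X'=\sqrt k\,B'C'$.

Apply Lemma 3 to a $k$-dimensional subspace containing the columns of $A^\star$. It gives a candidate for Step 1 whose scaled product $P$ satisfies $PA^\star=A^\star$. Thus $A-PA=\Delta-P\Delta$, which has norm at most $(1+\sqrt k)\delta$ by Lemma 2(iii). Step 1 does at least as well, and the same argument applies to $A^T$. Therefore
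$$|A-XA|_p\le(1+\sqrt k)\delta,\qquad |A-AX'^T|_p\le(1+\sqrt k)\delta.\tag{2}$$

The matrix $CA^\star C'^T$ has rank at most $k$. By the Eckart–Young theorem and Lemma 2(i),
$$|M-[M]_k|_2\le|C\Delta C'^T|_2\le\delta.\tag{3}$$

Since $XAX'^T=k\,BMB'^T$, we have
$$A-\hat A=(A-XA)+X(A-AX'^T)+k\,B\,(M-[M]_k)\,B'^T.$$
The first term has norm at most $(1+\sqrt k)\delta$, by (2). The second has norm at most $\sqrt k(1+\sqrt k)\delta$, by (2) and Lemma 2(iii). The third has norm at most $k\delta$, by (3) and Lemma 2(ii). Add the three bounds. ∎

This proves (c) and (d).

*Remark (finite precision).* The set (1) lies in a cube of side $2$. It contains the cube of side $1/(2n^2)$ centered at $G=0$, $y_{ij}=1/(2n^2)$, $t_j=1/(2n)$. So the ellipsoid method [9] finds a feasible point within $\varepsilon$ of the optimal value, in time polynomial in the input length and $\log(1/\varepsilon)$. Rounding entries toward zero preserves admissibility. Additive errors $\varepsilon$ in (2) and (3) increase the final bound by $O(k\varepsilon)$.

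Polynomially many bits make this negligible compared with $\delta$. Scale a rational input to be integral, and return $A$ itself if its rank is at most $k$. Otherwise $A$ has an invertible $(k+1)\times(k+1)$ submatrix $N$, which becomes singular after its entries are changed by at most $\delta$. Hence $1\le(k+1)^2|N^{-1}|_\infty\,\delta\le(k+1)^2\,k!\,|A|_\infty^k\,\delta$.

## 4 An $m^k\,\mathrm{poly}(nm)$-time algorithm for $k\text{-}\mathsf{CSS}_p$

This section proves (a). The choice of columns and the use of Cramer's rule are those of [4].

**Theorem 6.** *There is a set $S$ of at most $k$ indices such that $d_p(A_i,A_S)\le(k+1)\delta_i$ for every $i$. Consequently, $\ell_p$ regression on each set of $k$ columns finds a $(k+1)$-approximation in time $m^k\,\mathrm{poly}(nm)$.*

*Proof.* If $A^\star=0$, take $S=\emptyset$. Otherwise write $A^\star=UV$, where $V$ has $\rho\le k$ rows and they are linearly independent. Fix $\varepsilon>0$ and put $e_i=\delta_i+\varepsilon$. Choose $S$ of size $\rho$ to maximize $|\det V_S|/\prod_{j\in S}e_j$.

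Given $i$, solve $V_Sx=V_i$. Cramer's rule and the choice of $S$ give $|x_j|\,e_j\le e_i$ for each $j\in S$. Hence
$$|A_i-A_Sx|_p=|\Delta_i-\Delta_Sx|_p\le e_i+\sum_{j\in S}|x_j|\,e_j\le(k+1)e_i.$$
There are finitely many sets $S$, so one of them works for arbitrarily small $\varepsilon$. Taking the $\ell_p$ norm over $i$ gives the second claim. ∎

## 5 A $\mathrm{poly}(nm)$-time algorithm selecting $O(k\log m)$ columns

This section proves (b). We use the uniform sampling scheme of [4]. The rule of discarding the cheapest columns in each round comes from [16], and the accounting by sorted errors is a variant of that in [12, 16, 18].

**Definition 7 (Coverage).** A list $R$ of indices *covers* $i$ if $d_p(A_i,A_R)\le(k+1)\delta_i$.

**Lemma 8.** *Let $J$ be a nonempty set of indices, and let $R$ consist of $4k$ independent uniform samples from $J$. With probability at least $1/2$, the list $R$ covers more than half of $J$.*

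*Proof.* In any list of $k+1$ indices, some entry is covered by the others. To see this, take a nontrivial relation $\sum_lc_lA^\star_l=0$ over the entries of the list. Among the entries with $c_j\neq0$, choose $j$ to maximize $|c_j|\delta_j$. Then
$$\Big|\sum_lc_lA_l\Big|_p=\Big|\sum_lc_l\Delta_l\Big|_p\le(k+1)|c_j|\delta_j,$$
and we divide by $|c_j|$.

It follows that in a list of any length, at most $k$ entries fail to be covered by the rest. Append one more uniform sample to $R$. By symmetry, it is not covered by $R$ with probability at most $k/(4k+1)<1/4$. This probability is the expected fraction of $J$ left uncovered, so Markov's inequality proves the lemma. ∎

> **Algorithm 2.** Bi-criteria column selection.
>
> **Require:** $A\in\mathbb R^{n\times m}$ and $k$. **Ensure:** a set $S$ of column indices.
>
> Start with $J=\{1,\dots,m\}$ and $S=\emptyset$. While $J\ne\emptyset$:
>
> 1. Put $h=\lceil|J|/4\rceil$. Draw $\lceil\log_2(10m)\rceil$ independent lists $R$ as in Lemma 8.
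> 2. Keep the list for which the $h$th smallest of the distances $d_p(A_i,A_R)$, $i\in J$, is least.
> 3. Add this list to $S$, and delete from $J$ the $h$ indices with the smallest distances.

**Theorem 9.** *Algorithm 2 runs in time $\mathrm{poly}(nm)$ and selects at most $4k(1+\log_{4/3}m)$ columns. With probability at least $9/10$,*
$$\min_V|A-A_SV|_p\le4^{1/p}(k+1)\,\delta.$$

*Proof.* Each round removes at least a quarter of $J$, which gives the bounds on time and size. There are at most $m$ rounds. By Lemma 8 and a union bound, with probability at least $9/10$ every round draws a list covering more than half of $J$. Assume this happens.

For the analysis, number the columns so that $\delta_1\ge\dots\ge\delta_m$. In a given round, $|J|/2>2(h-1)$, so some list covers at least $2h-1$ indices of $J$. At least $h$ of these satisfy $i\ge h$, and their distances are at most $(k+1)\delta_h$. By Step 2, every column deleted in this round is within $(k+1)\delta_h$ of the span of $A_S$.

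Now label the columns $m,m-1,\dots,1$ in order of deletion. The column labeled $t$ is deleted in a round that starts with $|J|\ge t$. Its distance is therefore at most $(k+1)\delta_{\lceil t/4\rceil}$. Each $\delta_i$ occurs in at most four of these bounds, and taking the $\ell_p$ norm over $t$ completes the proof. ∎

## 6 Conclusions

Theorems 5, 6 and 9 give all four guarantees of [4]. The two rank-$k$ guarantees, which were the end of a long chain, follow directly from a convex relaxation of projections, with the improved factor $5k$. The convex programs have quadratically many variables, and we make no claim that they are faster than sampling in practice. The bound also does not improve as $p$ approaches $2$. It would be interesting to find an equally simple relaxation whose factor tends to $1$ there.
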